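\documentclass[10pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\dmgme}{DM_{gm}^{eff}(k)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\pur}[1]{\mathfrak p_{#1}}
\newcommand{\thom}[1]{\mathfrak t_{#1}}
\newcommand{\lef}{\mathfrak l}
\newcommand{\tw}[1]{(\!(#1)\!)}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Gysin triangles, products and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
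We give a short proof of D\'eglise's theorem on the composition of Gysin
triangles of motives over a perfect field. It covers the two formulas on
residues and makes no transversality assumption. The theorem is deduced from
the compatibility of the purity isomorphism with products, by means of the
graph of a retraction. Neither a double deformation space nor a purity
isomorphism for triples is needed.
\end{abstract}

\maketitle

\section*{Introduction}

In differential topology, the Gysin morphism of a submanifold is defined with
a tubular neighbourhood, and its functoriality comes from choosing such
neighbourhoods compatibly. In algebraic geometry, the tubular neighbourhood is
replaced by the deformation to the normal cone. For two successive immersions,
the usual tool is then a deformation space with two parameters. We show here
that, for Voevodsky's motives, one can use the graph of a morphism instead.

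Let $k$ be a perfect field. A closed immersion $i:Y \to X$ of codimension $n$
between smooth $k$-schemes has a Gysin triangle
$$
M(X-Y) \longrightarrow M(X) \xrightarrow{\ i^*\ } M(Y)(n)[2n]
 \xrightarrow{\partial_{X,Y}} M(X-Y)[1]
$$
in the category $\dmgme$ of effective geometric motives
(\cite[chap.~5, 3.5.4]{FSV}). The main theorem of D\'eglise's article
\cite[Th.~1.34]{GysinI} describes how these triangles interact.

\begin{thm*}[D\'eglise]
Let $Y$ and $Y'$ be smooth closed subschemes of a smooth $k$-scheme $X$, of
pure codimensions $n$ and $m$. Suppose that $Z=(Y \cap Y')_{red}$ is smooth,
of pure codimension $d$ in $X$. Write $Y_0=Y-Z$, $Y'_0=Y'-Z$ and
$X_0=X-(Y \cup Y')$, and name the closed immersions as follows:
$$
Z \xrightarrow{l} Y \xrightarrow{i} X, \quad
Z \xrightarrow{l'} Y' \xrightarrow{j} X, \quad
Y_0 \xrightarrow{i_0} X-Y'.
$$
Then the three squares below commute in $\dmgme$:
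$$
\xymatrix@R=24pt@C=42pt{
M(X)\ar^-{j^*}[r]\ar_{i^*}[d]\ar@{}|{(1)}[rd]
 & M(Y')(m)[2m]\ar^-{\partial_{X,Y'}}[r]\ar^{l^{\prime*}}[d]\ar@{}|{(2)}[rd]
 & M(X-Y')[1]\ar^{i_0^*}[d] \\
M(Y)(n)[2n]\ar_-{l^*}[r]
 & M(Z)(d)[2d]\ar^-{\partial_{Y,Z}}[r]\ar_{\partial_{Y',Z}}[d]\ar@{}|{(3)}[rd]
 & M(Y_0)(n)[2n+1]\ar^{\partial_{X-Y',Y_0}}[d] \\
 & M(Y'_0)(m)[2m+1]\ar_-{-\partial_{X-Y,Y'_0}}[r]
 & M(X_0)[2].
}
$$
\end{thm*}

Our proof goes as follows. All three squares are formal consequences of two
identities attached to a flag $Z \subset Y \subset X$ of smooth schemes
(Prop.~\ref{prop:flag}). These identities are natural for transversal
morphisms of flags, and the morphisms they compare have targets $M(Z)$ and
$M(Y-Z)$, up to twist and shift. Deforming $X$ to the normal bundle of $Y$, we
may assume that there is a retraction $r:X \to Y$. Its graph is a transversal
morphism of flags
$$
(r,1_X):(X,Y,Z) \longrightarrow (Y \times X,\ Y \times Y,\ Z \times Y),
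$$
and it induces \emph{split monomorphisms} on $M(Z)$ and $M(Y-Z)$. So it is
enough to treat the flag on the right. There the two immersions take place in
different factors of a product, and both identities follow from the fact that
the purity isomorphism of a product is the tensor product of the purity
isomorphisms (Prop.~\ref{prop:product}). We prove this last fact in full; it
comes down to the Whitney formula for top Chern classes.

\subsubsection*{Organization of the paper}

Sections 1.1 and 1.2 fix the definitions of relative motives and of the Gysin
triangle, and section 1.3 proves the product formula. Section 2.1 contains the
graph argument. The theorem is deduced in section 2.2.

\subsubsection*{Background and references}

The proof in \cite[\S 1.4]{GysinI} attaches a motive to the triple $(X,Y,Y')$,
constructs a purity isomorphism for it, and shows that this isomorphism is
symmetric in $Y$ and $Y'$. The last step uses a double deformation space, the
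description of its special fibre, and a computation of fundamental classes.
The theorem is then read off a diagram of sixteen motives. The result is
extended to other oriented theories in \cite[Th.~4.32]{GysinII}, and the method
is adapted to logarithmic motives by Park \cite[Th.~5.5]{Park}. The double
deformation space, for which see \cite[\S 10]{Rost}, is also the basis of the
functoriality results of D\'eglise, Jin and Khan \cite{DJK} and of D\'eglise,
Feld and Jin \cite{DFJ}. Tang \cite{Tang} proves that his Gysin map is
compatible with products and with composition, using a separate deformation
space for each property. For Gysin morphisms in cohomology there is another
route, through blow-ups and refined fundamental classes; see Navarro
\cite[Th.~2.14]{Nav}, who follows Gabber and Riou. These works treat more
general settings, about which we claim nothing.

In the present proof, the only deformation space is the ordinary one of a
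smooth pair, and we use nothing about it except its fibres over $0$ and $1$.
No new purity isomorphism is constructed, so there is no symmetry to check.
From \cite{GysinI} we take only the definition of the morphisms which occur in
the statement.

Several ingredients are borrowed. The reduction of functoriality to the case
of a zero section is classical (\cite[proof of Th.~6.5]{Ful}). The two lemmas
on Thom classes in section 1.3 are well known, as is the method of their
proofs; compare \cite[\S 4]{Voe} and \cite[1.15, 1.33]{GysinI}. Nor is the
product formula new: see \cite[2.6.1]{Gen} for Gysin morphisms when one factor
has codimension zero, and \cite{Tang}. The closest antecedent of our graph
argument is in \cite[1.22, 1.29]{GysinI}, where base change along a diagonal
gives the projection formula, and from it the Gysin morphism of a single
immersion with a retraction. Our contribution is to apply such a base change
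to a whole flag, so that composition, residues included, becomes a consequence
of the product formula.

\section*{Notations and conventions}

Schemes are separated and of finite type over the perfect field $k$;
smoothness and products are relative to $k$. Ranks and codimensions are
constant, and the empty subscheme is allowed any codimension. We use the
following standard facts.

\smallskip
\noindent\emph{Motives} (\cite[chap.~5, \S 2.1]{FSV}).
Write $[X]$ for a smooth scheme $X$ seen in the category of finite
correspondences. There is a tensor triangulated functor from the homotopy
category of bounded complexes of finite correspondences to $\dmgme$. It sends
$[X]$ to $M(X)$, and $[X] \otimes [Y]=[X \times Y]$. It kills the complexes
$[X \times \Aff] \to [X]$ and, for $U$ and $V$ open in $X$, the
Mayer--Vietoris complexes
$$
[U \cap V] \xrightarrow{(\iota,-\iota)} [U] \oplus [V]
 \xrightarrow{(\iota,\iota)} [U \cup V].
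$$
Here and below, $\iota$ denotes any open immersion. It follows that the
projection of a vector bundle induces an isomorphism of motives.

The shift $[1]$ changes the sign of the differential, and tensor products of
complexes follow the Koszul rule. Thus $K[1] \otimes L=(K \otimes L)[1]$
without any sign. We put $K\tw n=K \otimes \ZZ(n)[2n]$, and we identify
$K\tw s \otimes L\tw n$ with $(K \otimes L)\tw{s+n}$ by exchanging the two
middle factors. A twist or shift of a morphism is denoted by the same symbol as
the morphism.

\smallskip
\noindent\emph{Chern classes.}
For $X$ smooth, there is an isomorphism
$\Hom(M(X),\ZZ\tw n) \simeq CH^n(X)$ compatible with pullbacks and products
(\cite[chap.~5, 3.2.6]{FSV}, \cite[8.3.4]{These}). We use it to regard Chern
classes as morphisms. The top Chern class is multiplicative on direct sums,
and it vanishes for a bundle with a nowhere vanishing section. For $E$ of rank
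$n$ and $L$ of rank $1$, one has
$c_n(E \otimes L)=\sum_r c_{n-r}(E)\,c_1(L)^r$. See \cite[\S 3.2]{Ful}.

\smallskip
\noindent\emph{Deformation} (\cite[\S 5.1]{Ful}).
Let $Y$ be a smooth closed subscheme of codimension $n$ in a smooth scheme
$X$, with normal bundle $N_YX$. There is a scheme $D_YX$, smooth over $\Aff$,
and a closed immersion $Y \times \Aff \to D_YX$ over $\Aff$ of codimension
$n$. Its fibre over $1$ is $Y \to X$, and its fibre over $0$ is the zero
section $Y \to N_YX$.

\tableofcontents

\section{The Gysin triangle and products}

\subsection{Relative motives}

\begin{num} \label{num:relative}
A \emph{pair} $(X,Z)$ consists of a smooth scheme $X$ and a closed subscheme
$Z$. Its motive $M_Z(X)$ is given by the complex
$[X-Z] \xrightarrow{\iota} [X]$ in degrees $-1$ and $0$. In particular
$M_X(X)=M(X)$ and $M_\emptyset(X)=0$. There is a distinguished triangle
$$
M(X-Z) \longrightarrow M(X) \xrightarrow{\pi_{X,Z}} M_Z(X)
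 \xrightarrow{\delta_{X,Z}} M(X-Z)[1],
$$
where $\pi$ is the identity in degree $0$ and $\delta$ is the identity in
degree $-1$.\footnote{The opposite sign convention for $\delta$ changes the
sign of every residue, which does not affect the theorem.}

A morphism $f:X' \to X$ such that $f^{-1}(Z) \subset Z'$ as sets induces
$f_*:M_{Z'}(X') \to M_Z(X)$, compatibly with $\pi$ and $\delta$. For
$Z \subset Y \subset X$, the identity of $X$ thus induces a map
$$
\rho:M_Y(X) \to M_Z(X).
$$
When $f$ is an immersion and $Z'=Z \cap X'$, we write $u|_{X'}=u f_*$ for any
morphism $u$ with source $M_Z(X)$.

If $Z_1$ and $Z_2$ are disjoint closed subschemes of $X$, the open immersions
induce an isomorphism
\begin{equation} \label{eq:add}
M_{Z_1}(X-Z_2) \oplus M_{Z_2}(X-Z_1)
 \xrightarrow{\ \sim\ } M_{Z_1 \sqcup Z_2}(X).
\end{equation}
Indeed, up to a contractible summand, its cone is the Mayer--Vietoris complex
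of the covering of $X$ by $X-Z_1$ and $X-Z_2$.
\end{num}

\begin{num} \label{num:kappa}
Let $(A,B)$ and $(S,T)$ be pairs. Put $U=A-B$, $V=S-T$ and
$$
\Omega=(A \times S)-(B \times T)=(A \times V) \cup (U \times S).
$$
The motive $M_B(A) \otimes M_T(S)$ is given by the complex
$$
[U \times V] \xrightarrow{(\iota,-\iota)} [A \times V] \oplus [U \times S]
 \xrightarrow{(\iota,\iota)} [A \times S].
$$
The identity in degree $0$ and the map
$(\iota,\iota):[A \times V] \oplus [U \times S] \to [\Omega]$ in degree $-1$
define a morphism, natural in both pairs,
$$
\kappa:M_B(A) \otimes M_T(S) \longrightarrow M_{B \times T}(A \times S).
$$
It is an isomorphism by Mayer--Vietoris. It is the identity if $B=A$ or $T=S$.
\end{num}

\begin{lm} \label{lm:kappa}
Let $e:U \times S \to \Omega$ be the inclusion. Then
\begin{align*}
\rho&=\kappa \circ (\pi_{A,B} \otimes 1)
 &&:\ M_{A \times T}(A \times S) \to M_{B \times T}(A \times S), \\
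\pi_{\Omega,U \times T} \circ \delta_{A \times S,B \times T} \circ \kappa
 &=e_* \circ (\delta_{A,B} \otimes 1)
 &&:\ M_B(A) \otimes M_T(S) \to M_{U \times T}(\Omega)[1].
\end{align*}
\end{lm}
\begin{proof}
The first equality holds on complexes. The target of the second is the complex
$[A \times V] \xrightarrow{-\iota} [\Omega]$ in degrees $-2$ and $-1$. In
these degrees, the left side has components $0$ and $(\iota,\iota)$, and the
right side has components $\iota$ and $(0,\iota)$. So the right side minus the
left side is $\mathrm dh+h\mathrm d$, where $\mathrm d$ denotes the
differentials and $h$ is the projection
$[A \times V] \oplus [U \times S] \to [A \times V]$ from degree $-1$ to degree
$-2$.
\end{proof}

\begin{num}
The \emph{cup product} of $u:M_Z(X) \to K$ and $v:M_{Z'}(X) \to L$ is
$$
u \boxtimes v=(u \otimes v)\,\kappa^{-1}\Delta_*:
 M_{Z \cap Z'}(X) \longrightarrow K \otimes L,
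$$
where $\Delta$ is the diagonal of $X$. As $\kappa$ and $\Delta$ are natural,
we have $(u \boxtimes v)f_*=(uf_*) \boxtimes (vf_*)$, and in particular
$(u \boxtimes v)\pi=(u\pi) \boxtimes (v\pi)$. For $Z=Z'=X$ and Tate motives
$K$ and $L$, this is the usual product of cohomology classes.
\end{num}

\subsection{Purity isomorphism}

\begin{num}
A pair $(X,Z)$ is \emph{smooth of codimension $n$} if $Z$ is smooth and has
codimension $n$ in $X$. A \emph{transversal morphism} $f:(X',Z') \to (X,Z)$
between smooth pairs of the same codimension is a morphism $f:X' \to X$ such
that $f^{-1}(Z)=Z'$ as schemes. The restrictions of $f$ are also denoted by
$f$. For example, the fibres over $1$ and $0$ give transversal morphisms
\begin{equation} \label{eq:def}
(X,Z) \longrightarrow (D_ZX,Z \times \Aff) \longleftarrow (N_ZX,Z).
\end{equation}
\end{num}

\begin{num} \label{num:proj}
Let $E$ be a vector bundle of rank $n$ over a smooth scheme $B$, which we
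identify with the zero section. Let $\bar E=\PP(E \oplus \OO)$ be the scheme
of lines in $E \oplus \OO$; it contains $E$ as an open subscheme. Write $p$
for the projections of $E$ and $\bar E$ to $B$, and put $\xi=c_1(\OO(1))$. The
projective bundle theorem \cite[chap.~5, 3.5.1]{FSV} states that
$$
(p_* \boxtimes \xi^r)_{0 \leq r \leq n}:
 M(\bar E) \longrightarrow \bigoplus_{r=0}^n M(B)\tw r
$$
is an isomorphism. Let $\lef:M(B)\tw n \to M(\bar E)$ be the inclusion of the
last summand. Thus $(p_* \boxtimes \xi^r)\,\lef$ is $0$ for $r<n$ and $1$ for
$r=n$.
\end{num}

The morphisms in the theorem are defined as follows
(\cite[1.12, 1.14]{GysinI}; the isomorphisms are constructed in
\cite[\S 2.2]{Gen}).

\begin{df} \label{df:purity}
The \emph{purity isomorphisms} are the unique isomorphisms
$$
\pur{X,Z}:M_Z(X) \xrightarrow{\ \sim\ } M(Z)\tw n,
$$
given for all $n \geq 0$ and all smooth pairs of codimension $n$, such that:
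\begin{enumerate}
\item[(P1)] $\pur{X,Z} \circ f_*=f_* \circ \pur{X',Z'}$ for every transversal
 morphism $f:(X',Z') \to (X,Z)$;
\item[(P2)] in the situation of \ref{num:proj}, $\pur{\bar E,B}$ is the
 inverse of $\pi_{\bar E,B} \circ \lef$.
\end{enumerate}
The \emph{Gysin morphism} and the \emph{residue} of the immersion $i:Z \to X$
are
$$
i^*=\pur{X,Z} \circ \pi_{X,Z}, \qquad
\partial_{X,Z}=\delta_{X,Z} \circ \pur{X,Z}^{-1}.
$$
\end{df}

Our arguments apply to any family of isomorphisms satisfying (P1) and (P2);
neither its construction nor its uniqueness will be used. Note that (P2) in
rank zero gives $\pur{X,X}=1$.

\subsection{Product formula}

\begin{num}
Keep the notations of \ref{num:proj}. The \emph{Thom class} of $E$ is the
composite
$$
\thom E:M_B(E) \xrightarrow{\pur{E,B}} M(B)\tw n \longrightarrow \ZZ\tw n,
$$
where the second map comes from the structural morphism of $B$. By (P1), it is
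compatible with pullback of vector bundles.

Put $E(1)=p^*E \otimes \OO(1)$. The map
$\OO(-1) \subset p^*E \oplus \OO \to p^*E$ is a section of $E(1)$ over
$\bar E$ which vanishes only along $B$. Hence $c_n(E(1))$ is zero on
$\bar E-B$. By the triangle of \ref{num:relative}, it therefore has a
\emph{lift}, that is, a morphism $u:M_B(\bar E) \to \ZZ\tw n$ such that
$u\pi=c_n(E(1))$.
\end{num}

\begin{lm} \label{lm:thom}
Every lift $u$ of $c_n(E(1))$ satisfies $u|_E=\thom E$. Moreover,
$\pur{E,B}=p_* \boxtimes \thom E$.
\end{lm}
\begin{proof}
Since $c_n(E(1))=\sum_r p^*c_{n-r}(E)\,\xi^r$, we have
$$
(p_* \boxtimes u)\,\pi=p_* \boxtimes c_n(E(1))
 =\sum_{r=0}^n \big(1_{M(B)} \boxtimes c_{n-r}(E)\big)\tw r
  \circ (p_* \boxtimes \xi^r).
$$
After composition with $\lef$, only the term $r=n$ remains, and it is the
identity. So $p_* \boxtimes u=\pur{\bar E,B}$ by (P2). Restricting to $E$, we
get $p_* \boxtimes (u|_E)=\pur{E,B}$ by (P1). Composing this with
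$M(B)\tw n \to \ZZ\tw n$ gives $u|_E=\thom E$.
\end{proof}

\begin{lm} \label{lm:whitney}
Let $E$ and $F$ be vector bundles over a smooth scheme $B$. Let $q$ and $q'$
be the projections of $G=E \oplus F$ to $E$ and $F$. Then
$\thom G=(\thom E\,q_*) \boxtimes (\thom F\,q'_*)$.
\end{lm}
\begin{proof}
Let $s$ and $n$ be the ranks of $E$ and $F$. The subschemes $\bar E$ and
$\bar F$ of $\bar G$ meet along $B$. On $\bar G$, the projection of $\OO(-1)$
to the pullback of $E$ is a section of $E(1)$ which vanishes only along
$\bar F$. So $c_s(E(1))$ has a lift $u:M_{\bar F}(\bar G) \to \ZZ\tw s$.
Likewise, $c_n(F(1))$ has a lift $v:M_{\bar E}(\bar G) \to \ZZ\tw n$. By the
Whitney formula, $u \boxtimes v$ lifts $c_{s+n}(G(1))$. Lemma \ref{lm:thom}
then gives
$$
\thom G=(u|_G) \boxtimes (v|_G).
$$
The same lemma, applied to $u|_{\bar E}$, gives $u|_E=\thom E$. Now
$q_*:M_F(G) \to M_B(E)$ is an isomorphism, because $G \to E$ and
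$G-F \to E-B$ are vector bundles. Its inverse is induced by the section
$E \subset G$. Hence $u|_G=\thom E\,q_*$. In the same way,
$v|_G=\thom F\,q'_*$.
\end{proof}

\begin{prop} \label{prop:product}
For all smooth pairs $(A,B)$ and $(S,T)$,
$$
\pur{A \times S,B \times T} \circ \kappa=\pur{A,B} \otimes \pur{S,T}.
$$
\end{prop}
\begin{proof}
Let $s$ and $n$ be the codimensions. We must show that the automorphism
$$
\pur{A \times S,B \times T} \circ \kappa
 \circ (\pur{A,B} \otimes \pur{S,T})^{-1}
$$
of $M(B \times T)\tw{s+n}$ is the identity. By (P1), it is natural for
transversal morphisms in each of the two pairs. The morphisms \eqref{eq:def},
for either pair, induce isomorphisms on $M(B \times T)$ by homotopy
invariance. So we may assume that the pairs are $(E,B)$ and $(F,T)$, for
vector bundles $p:E \to B$ and $p':F \to T$.

The bundle $E \times F$ over $B \times T$ is the direct sum of the pullbacks
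of $E$ and $F$. Let $\pr$ and $\pr'$ be its projections to $E$ and $F$. By
Lemma \ref{lm:whitney},
$$
\thom{E \times F}=(\thom E\,\pr_*) \boxtimes (\thom F\,\pr'_*)
 =(\thom E \otimes \thom F)\,\kappa^{-1},
$$
where the second equality holds because $(\pr \times \pr') \circ \Delta$ is
the identity. The diagonal of $E \times F$ is the product of the diagonals of
$E$ and $F$, up to the exchange of the two middle factors. Therefore
$$
\big((p \times p')_* \boxtimes \thom{E \times F}\big) \circ \kappa
 =(p_* \boxtimes \thom E) \otimes (p'_* \boxtimes \thom F).
$$
By Lemma \ref{lm:thom}, this is the required equality.
\end{proof}

\section{Composition of Gysin triangles}

\subsection{Nested subschemes}

\begin{df}
A \emph{flag} $(X,Y,Z)$ of type $(n,s)$ consists of a smooth pair $(X,Y)$ of
codimension $n$ and a smooth pair $(Y,Z)$ of codimension $s$. A
\emph{transversal morphism} $f:(X_1,Y_1,Z_1) \to (X_2,Y_2,Z_2)$ between flags
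of the same type is a morphism $f:X_1 \to X_2$ such that $f^{-1}(Y_2)=Y_1$ and
$f^{-1}(Z_2)=Z_1$ as schemes.
\end{df}

\begin{prop} \label{prop:flag}
Let $(X,Y,Z)$ be a flag, and let $l:Z \to Y$ and $a:Y-Z \to X-Z$ be the closed
immersions. Then
\begin{align}
\pur{X,Z} \circ \rho&=l^* \circ \pur{X,Y}, \label{eq:A} \\
a^* \circ \partial_{X,Z}&=\partial_{Y,Z}. \label{eq:B}
\end{align}
\end{prop}
\begin{proof}
Let $(n,s)$ be the type of the flag and put $d=s+n$. We have to prove that the
following morphisms vanish:
\begin{align*}
\alpha&=\pur{X,Z}\,\rho\,\pur{X,Y}^{-1}-l^*
 &&:\ M(Y)\tw n \to M(Z)\tw d, \\
\beta&=a^*\partial_{X,Z}-\partial_{Y,Z}
 &&:\ M(Z)\tw d \to M(Y-Z)\tw n[1].
\end{align*}
They are built from the four smooth pairs $(X,Y)$, $(X,Z)$, $(Y,Z)$ and
$(X-Z,Y-Z)$. A transversal morphism of flags
$f:(X_1,Y_1,Z_1) \to (X_2,Y_2,Z_2)$ is transversal on each of these pairs. By
(P1) and the naturality of $\pi$, $\delta$ and $\rho$, it satisfies
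\begin{equation} \label{eq:nat}
f_* \circ \alpha_1=\alpha_2 \circ f_*, \qquad
f_* \circ \beta_1=\beta_2 \circ f_*.
\end{equation}

\medskip
\noindent\underline{Step 1: products.}
Suppose that $(X,Y,Z)=(A \times S,A \times T,B \times T)$ for smooth pairs
$(A,B)$ and $(S,T)$. Let $b:B \to A$ be the immersion. In the notations of
\ref{num:kappa}, we have $X-Z=\Omega$ and $Y-Z=U \times T$. Proposition
\ref{prop:product} gives
\begin{align*}
\pur{X,Z}\,\kappa&=\pur{A,B} \otimes \pur{S,T},
 & \pur{X,Y}&=1 \otimes \pur{S,T}, \\
\pur{Y,Z}&=\pur{A,B} \otimes 1,
 & \pur{U \times S,U \times T}&=1 \otimes \pur{S,T}.
\end{align*}
In particular, $l^*=b^* \otimes 1$ and
$\partial_{Y,Z}=\partial_{A,B} \otimes 1$. The first formula of Lemma
\ref{lm:kappa} now yields
$$
\pur{X,Z}\,\rho=(\pur{A,B} \otimes \pur{S,T})(\pi_{A,B} \otimes 1)
 =b^* \otimes \pur{S,T}=l^*\,\pur{X,Y}.
$$
The second formula, followed by (P1) for the open immersion $e$, yields
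\begin{align*}
a^*\,\partial_{X,Z}\,(\pur{A,B} \otimes \pur{S,T})
 &=\pur{\Omega,U \times T}\,\pi_{\Omega,U \times T}\,\delta_{X,Z}\,\kappa \\
 &=\pur{\Omega,U \times T}\,e_*\,(\delta_{A,B} \otimes 1) \\
 &=\delta_{A,B} \otimes \pur{S,T}
  =\partial_{Y,Z}\,(\pur{A,B} \otimes \pur{S,T}).
\end{align*}
Thus $\alpha=0$ and $\beta=0$.

\medskip
\noindent\underline{Step 2: flags with a retraction.}
Suppose that there is a morphism $r:X \to Y$ which is the identity on $Y$.
Consider its graph $\gamma=(r,1_X):X \to Y \times X$. As schemes,
$$
\gamma^{-1}(Y \times Y)=Y, \qquad
\gamma^{-1}(Z \times Y)=r^{-1}(Z) \cap Y=Z.
$$
The flag $(Y \times X,Y \times Y,Z \times Y)$ has type $(n,s)$, so $\gamma$ is
a transversal morphism from $(X,Y,Z)$ to it. Step 1 applies to this flag, with
$(A,B)=(Y,Z)$ and $(S,T)=(X,Y)$. Hence \eqref{eq:nat} gives $\gamma_*\alpha=0$
and $\gamma_*\beta=0$. In these two equalities, $\gamma_*$ is induced
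respectively by
$$
Z \to Z \times Y \quad \text{and} \quad Y-Z \to (Y-Z) \times Y,
 \qquad y \mapsto (y,y).
$$
Each of these maps has the first projection as a left inverse. So $\alpha=0$
and $\beta=0$.

\medskip
\noindent\underline{Step 3: arbitrary flags.}
The deformation of the pair $(X,Y)$ provides transversal morphisms of flags
$$
(X,Y,Z) \longrightarrow (D_YX,\ Y \times \Aff,\ Z \times \Aff)
 \longleftarrow (N_YX,Y,Z).
$$
On each of $Y$, $Z$ and $Y-Z$, they are the sections $1$ and $0$ of the affine
line. So all the maps $f_*$ in \eqref{eq:nat} are isomorphisms for these two
morphisms. Step 2 applies to the flag on the right, with the bundle projection
as retraction. Therefore $\alpha$ and $\beta$ vanish for the flag in the
middle, and then for the flag on the left.
\end{proof}

\begin{cor} \label{cor:flag}
Let $(X,Y,Z)$ be a flag, with closed immersions $l:Z \to Y$ and $i:Y \to X$
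and open immersion $\iota:X-Y \to X-Z$. Then
$$
l^* \circ i^*=(il)^*, \qquad
\iota_* \circ \partial_{X,Y}=\partial_{X,Z} \circ l^*.
$$
\end{cor}
\begin{proof}
By \ref{num:relative}, we have $\rho\,\pi_{X,Y}=\pi_{X,Z}$ and
$\iota_*\,\delta_{X,Y}=\delta_{X,Z}\,\rho$. Substitute the expression
$\rho=\pur{X,Z}^{-1}\,l^*\,\pur{X,Y}$ given by \eqref{eq:A}.
\end{proof}

\subsection{General case}

The sign in square (3) comes from the following lemma.

\begin{lm} \label{lm:sum}
For $\nu=1,2$, let $(W,R_\nu)$ be a smooth pair, with immersion $a_\nu$.
Suppose that $R_1$ and $R_2$ are disjoint, and put $R=R_1 \sqcup R_2$. Then
$$
\partial_{W-R_2,R_1} \circ a_1^*+\partial_{W-R_1,R_2} \circ a_2^*=0
$$
as morphisms $M(W) \to M(W-R)[1]$.
\end{lm}
\begin{proof}
Let $e_1:M_{R_1}(W-R_2) \to M_R(W)$ and $e_2:M_{R_2}(W-R_1) \to M_R(W)$ be the
components of the isomorphism \eqref{eq:add}. We can write
$\pi_{W,R}=e_1x_1+e_2x_2$ for some morphisms $x_1$ and $x_2$ with source
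$M(W)$. Compose this equality with $\rho:M_R(W) \to M_{R_1}(W)$. As $\rho e_2$
factors through $M_\emptyset(W-R_1)=0$, we obtain $\pi_{W,R_1}=\rho e_1x_1$.
Since $\rho e_1$ is induced by the transversal morphism
$(W-R_2,R_1) \to (W,R_1)$, property (P1) gives $a_1^*=\pur{W-R_2,R_1}\,x_1$.
Symmetrically, $a_2^*=\pur{W-R_1,R_2}\,x_2$. The sum in the statement is
therefore
\[
\delta_{W-R_2,R_1}\,x_1+\delta_{W-R_1,R_2}\,x_2
 =\delta_{W,R}\,(e_1x_1+e_2x_2)=\delta_{W,R}\,\pi_{W,R}=0. \qedhere
\]
\end{proof}

\begin{thm} \label{thm:main}
Let $(X,Y)$ and $(X,Y')$ be smooth pairs such that $Z=(Y \cap Y')_{red}$ is
smooth of pure codimension in $X$. With the notations of the introduction, the
following equalities hold in $\dmgme$:
\begin{enumerate}
\item $l^* \circ i^*=l^{\prime*} \circ j^*$;
\item $i_0^* \circ \partial_{X,Y'}=\partial_{Y,Z} \circ l^{\prime*}$;
\item $\partial_{X-Y',Y_0} \circ \partial_{Y,Z}
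 =-\,\partial_{X-Y,Y'_0} \circ \partial_{Y',Z}$.
\end{enumerate}
\end{thm}
\begin{proof}
Both $(X,Y,Z)$ and $(X,Y',Z)$ are flags. Put $W=X-Z$, and let $a:Y_0 \to W$
and $a':Y'_0 \to W$ be the closed immersions. By \eqref{eq:B},
\begin{equation} \label{eq:two}
a^*\,\partial_{X,Z}=\partial_{Y,Z}, \qquad
a^{\prime*}\,\partial_{X,Z}=\partial_{Y',Z}.
\end{equation}

(1) By Corollary \ref{cor:flag}, both sides are the Gysin morphism of
$Z \to X$.

(2) The open immersion $\iota:(X-Y',Y_0) \to (W,Y_0)$ is transversal, so
$i_0^*=a^*\iota_*$ by (P1). Corollary \ref{cor:flag} for $(X,Y',Z)$, followed
by \eqref{eq:two}, gives
$$
i_0^*\,\partial_{X,Y'}=a^*\,\iota_*\,\partial_{X,Y'}
 =a^*\,\partial_{X,Z}\,l^{\prime*}=\partial_{Y,Z}\,l^{\prime*}.
$$

(3) The closed subschemes $Y_0$ and $Y'_0$ of $W$ are disjoint, with
complements $X-Y$ and $X-Y'$. By Lemma \ref{lm:sum},
$$
\partial_{X-Y',Y_0}\,a^*+\partial_{X-Y,Y'_0}\,a^{\prime*}=0.
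$$
Shift this equality by $[1]$, compose it on the right with $\partial_{X,Z}$,
and apply \eqref{eq:two}.
\end{proof}

\begin{rem}
The intersection $Y \cap Y'$ enters the proof only through its underlying set.
This is why $Y$ and $Y'$ may be tangent, or meet in excess dimension, without
any multiplicity appearing in the formulas.
\end{rem}

\end{document}
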